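\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title[Parabolic presentations: a short proof]{A short proof of the parabolic presentations of the super Yangian $Y(\gl_{M|N})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

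\begin{abstract}
Peng attached a presentation of the super Yangian $Y_{M|N}$ to every composition $\mu$ of $M+N$ and every $0^M1^N$-sequence $\so$. A short proof of his theorem is given.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Drinfeld introduced the Yangians in connection with the Yang--Baxter equation \cite{Dr1,Dr2}; a general reference is \cite{Mo}. For the Yangian of $\gl_N$, Brundan and Kleshchev \cite{BK1} found one presentation for each composition of $N$, interpolating between the RTT presentation and that of Drinfeld. These \emph{parabolic presentations} underlie their description of the finite $W$-algebras of type A \cite{BK2}.

The super Yangian $Y_{M|N}$ is due to Nazarov \cite{Na}. As $\gl_{M|N}$ has non-conjugate Borel subalgebras, a parabolic presentation of $Y_{M|N}$ depends both on a composition $\mu$ of $M+N$ and on an arrangement $\so$ of $M$ zeros and $N$ ones. For the standard $\so$, Gow \cite{Go} treated $\mu=(1,\dots,1)$, and Peng \cite{Pe1} treated the compositions whose blocks do not mix parities. Peng then settled the general case \cite[Theorem 7.2]{Pe2} and applied it to finite $W$-superalgebras \cite{Pe3}.

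This article gives a short proof of that theorem (Theorem \ref{main}) for all $\mu$ and $\so$. The only substantial result we quote is the PBW theorem for the RTT presentation, which \cite{Pe2} also quotes.

The outline is that of \cite{BK1}: check the relations when there are few blocks, then compare associated graded algebras. We compute with whole blocks, so that parities enter the formulas only through one translation rule, Lemma \ref{entries}. The two longest parts of \cite{Pe2} are replaced as follows.

First, the cubic Serre relations are obtained in \cite[Lemmas 6.1 and 6.3]{Pe2} from two further commutator formulas, a preliminary Serre identity, and a long expansion whose symmetry is checked at the end. Here we merge two of the three blocks and apply a two-block relation. In a few lines this gives a closed formula for the double commutator, \eqref{closed}, which is visibly antisymmetric.

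Second, the sufficiency of the relations rests in \cite[Lemmas 7.3--7.5]{Pe2} on computing the bracket of any two root vectors, in seven cases. We do not compute these brackets. It is enough that the span of the root vectors is stable under the \emph{generators}, and this follows from three vanishing statements about subspaces. The same argument shows that the parabolic generators generate, so no separate proof of this is needed and quasideterminants are not used.

Several ingredients come from earlier work. The symmetries of Section 4 are standard, and the computations of Section 5 and Lemma \ref{adjacent} are matrix forms of those in \cite{BK1,Go,Pe2}, with a shorter ending for \eqref{XX}. Chang, Jing, Liu and Ma \cite{CJLM} wrote parabolic presentations in block matrix form in types B and C. Moving degrees across a bracket, as in Lemma \ref{vanish}(c), goes back to \cite{BK1,Go}, and reducing Serre relations to their lowest cases goes back to Levendorskii \cite{Le}. The redundancy of the even quartic relations is in \cite{Pe2}. Hu \cite{Hu} extended the scheme of \cite{Pe2} to positive characteristic, and noted that the quartic relations are needed only with equal middle factors. For $\mu=(1,\dots,1)$ and general $\so$, see also Tsymbaliuk \cite{Ts}.

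Sections 2 and 3 set up the notation and the generators. Section 4 provides the reduction to few blocks, and Sections 5 and 6 treat those cases. Section 7 contains the theorem and its proof.

\section{Preliminaries}

We work over $\mathbb C$. Fix a sequence $\so$ of $M$ zeros and $N$ ones, let $|i|$ be its $i$-th digit, and put
\[
\sigma_{ijh}=(-1)^{|i||j|+|i||h|+|j||h|}.
\]
The bracket of two elements of a superalgebra is their supercommutator.

\begin{definition}
The super Yangian $Y=Y_{M|N}(\so)$ has generators $t_{ij}^{(r)}$ of parity $|i|+|j|$, for $1\le i,j\le M+N$ and $r\ge1$, and relations
\begin{equation}\label{def}
[t_{ij}^{(r)},t_{hk}^{(s)}]=\sigma_{ijh}\sum_{t=0}^{\min(r,s)-1}\big(t_{hj}^{(t)}t_{ik}^{(r+s-1-t)}-t_{hj}^{(r+s-1-t)}t_{ik}^{(t)}\big),
\end{equation}
where $t_{ij}^{(0)}=\delta_{ij}$.
\end{definition}

In terms of $t_{ij}(u)=\sum_{r\ge0}t_{ij}^{(r)}u^{-r}$, these relations take the usual form
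\begin{equation}\label{series}
(u-v)[t_{ij}(u),t_{hk}(v)]=\sigma_{ijh}\big(t_{hj}(u)t_{ik}(v)-t_{hj}(v)t_{ik}(u)\big).
\end{equation}
Filter $Y$ by $\deg t_{ij}^{(r)}=r-1$. The \emph{symbol} of an element is its image in $\gr Y$ in the degree assigned to it.

\begin{proposition}[{\cite[Theorem 1 and its corollary]{Go}}]\label{PBW}
There is an isomorphism $\gr Y\cong U(\gl_{M|N}[x])$ sending the symbol of $t_{ij}^{(r)}$ to $(-1)^{|i|}e_{ij}x^{r-1}$.
\end{proposition}

Gow states this for the standard sequence. Any other $\so$ differs from it by a renumbering of the indices.

All our matrices have $(i,j)$-entry of parity $|i|+|j|$, and they are multiplied in the ordinary way. For such a matrix $X$, define matrices whose rows and columns are pairs of indices by
\[
(X_1)_{ih,jk}=(-1)^{(|i|+|j|)|h|}X_{ij}\delta_{hk},\quad
(X_2)_{ih,jk}=\delta_{ij}X_{hk},\quad
P_{ih,jk}=(-1)^{|i||h|}\delta_{ik}\delta_{hj}.
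\]
Then $P^2=1$, $PX_1=X_2P$, and the maps $X\mapsto X_1$, $X\mapsto X_2$ are multiplicative. We write $[X_1,Z_2]=X_1Z_2-Z_2X_1$. Rectangular matrices are allowed. In each identity below, the index sets of $P$ and of the idle tensor factors are then determined by the left-hand side and the requirement that the products be defined.

\begin{lemma}\label{entries}
Up to the common sign $(-1)^{(|i|+|j|)|h|}$, the $(ih,jk)$-entries of $[X_1,Z_2]$, $U_1V_2P$ and $V_2U_1P$ are respectively
\[
[X_{ij},Z_{hk}],\qquad \sigma_{jhk}\,U_{ik}V_{hj},\qquad \sigma_{ijh}\,V_{hj}U_{ik}.
\]
\end{lemma}

\begin{proof}
The $(ih,jk)$-entries of $X_1Z_2$ and $Z_2X_1$ are $(-1)^{(|i|+|j|)|h|}X_{ij}Z_{hk}$ and $(-1)^{(|i|+|j|)|k|}Z_{hk}X_{ij}$. Right multiplication by $P$ exchanges $j$ and $k$ and inserts the sign $(-1)^{|j||k|}$.
\end{proof}

Thus, for $T(u)=(t_{ij}(u))$, the relations \eqref{series} read
\begin{equation}\label{RTT}
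(u-v-P)\,T_1(u)T_2(v)=T_2(v)T_1(u)\,(u-v-P).
\end{equation}
An \emph{RTT matrix} is any solution of \eqref{RTT} of the form $1+O(u^{-1})$ over a superalgebra. Equivalently, it is the image of $T(u)$ under a homomorphism from some super Yangian.

Two matrices of series \emph{supercommute} if $[X_1(u),Z_2(v)]=0$, that is, if the coefficients of their entries supercommute. This property passes to products and inverses. A prime on a matrix denotes its inverse. Finally, for $X(u)=\sum_r X^{(r)}u^{-r}$ we put
\begin{equation}\label{dd}
\partial X=\frac{X(u)-X(v)}{u-v}=-\sum_{r,s\ge1}X^{(r+s-1)}u^{-r}v^{-s}.
\end{equation}
This series is symmetric in $u$ and $v$.

\section{Parabolic generators}

Fix a composition $\mu=(\mu_1,\dots,\mu_n)$ of $M+N$, and cut $\{1,\dots,M+N\}$ into consecutive intervals $I_1,\dots,I_n$ of these lengths. Write $X_{a,b}$ for the block of $X$ with rows in $I_a$ and columns in $I_b$. Since $T(u)=1+O(u^{-1})$, block elimination gives a unique factorization
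\[
T(u)=F(u)D(u)E(u)
\]
with $F$ block lower unitriangular, $D$ block diagonal and $E$ block upper unitriangular. Put $\tE=E^{-1}$ and $\tF=F^{-1}$, so that $T'=\tE D'\tF$, and put
\[
D_a=D_{a,a},\qquad E_a=E_{a,a+1}=-\tE_{a,a+1},\qquad F_a=F_{a+1,a}=-\tF_{a+1,a}.
\]
A single subscript on $D$, $E$ or $F$ always names a block. On any other matrix it names a tensor factor.

The \emph{parabolic generators} are the coefficients of $u^{-r}$ in the entries of $D_a,D'_a,E_a,F_a$:
\[
D_{a;i,j}^{(r)},\ D_{a;i,j}^{\prime(r)}\quad(r\ge0),\qquad E_{a;i,j}^{(r)},\ F_{a;i,j}^{(r)}\quad(r\ge1).
\]
Each has parity $|i|+|j|$. We keep the global numbering of rows and columns, so that $i\in I_a$ and $j\in I_{a+1}$ in $E_{a;i,j}^{(r)}$, whereas \cite{Pe2} restarts the numbering in each block.

\begin{lemma}\label{symbol}
For $r\ge1$, the elements $D_{a;i,j}^{(r)}$, $E_{a;i,j}^{(r)}$, $F_{a;i,j}^{(r)}$ have degree $r-1$ and symbol $(-1)^{|i|}e_{ij}x^{r-1}$.
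\end{lemma}

\begin{proof}
The matrices $F^{(r)},D^{(r)},E^{(r)}$ have disjoint supports. Their sum differs from $T^{(r)}$ by products of two or three coefficients with positive superscripts adding up to $r$. By induction on $r$, these products have degree at most $r-2$.
\end{proof}

\section{Maps between super Yangians}

For $a\le b$, let $T^{[a,b]}$ be the product of the principal submatrices of $F$, $D$, $E$ on $I_a\cup\dots\cup I_b$. Put $Q=T(u)T'(v)$ and $\overline Q=T'(v)T(u)$.

\begin{lemma}\label{window}
The matrices $T'(-u)$ and $T^{[a,b]}(u)$ are RTT matrices. Moreover, for any blocks $a,b,c,d$,
\begin{equation}\label{mixed}
(u-v)\big[T_{a,c}(u)_1,\,T'_{d,b}(v)_2\big]=\delta_{cd}\,(Q_{a,b})_1P-\delta_{ab}\,(\overline Q_{d,c})_2P.
\end{equation}
\end{lemma}

\begin{proof}
Let $R=u-v-P$. Multiplying \eqref{RTT} on both sides by $T'_2(v)$ gives $T_2'(v)RT_1(u)=T_1(u)RT_2'(v)$. This says that $(u-v)[T_1(u),T_2'(v)]=Q_1P-\overline Q_2P$, and its blocks are \eqref{mixed}. Multiplying further on both sides by $T_1'(u)$ gives $T_1'(u)T_2'(v)R=RT_2'(v)T_1'(u)$. After conjugation by $P$ and the substitution $(u,v)\mapsto(-v,-u)$, this is \eqref{RTT} for $T'(-u)$.

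By \eqref{series}, a principal submatrix of an RTT matrix is an RTT matrix. By triangularity, $T^{[1,b]}$ is a principal submatrix of $T$, and $(T^{[a,b]})'$ is a principal submatrix of $(T^{[1,b]})'$. Hence $T^{[a,b]}$ is an RTT matrix.
\end{proof}

Consequently, an identity among the Gauss factors that is proved for $n=k$ holds for any $k$ consecutive blocks.

\begin{lemma}\label{mirror}
There is a linear map $\tau:Y\to Y$ with $\tau(t_{ij}^{(r)})=t_{ji}^{(r)}$ and $\tau(yz)=\tau(z)\tau(y)$, without signs. For a matrix $X$, let $X^*$ be the transpose of $\tau(X)$. Then $*$ reverses products, fixes $P$, commutes with $X\mapsto X_1$ and $X\mapsto X_2$, and satisfies $D^*=D$, $E^*=F$.
\end{lemma}

\begin{proof}
Define $\tau$ first on the free algebra. The first three properties of $*$ are immediate, and $T^*=T$. So $*$ exchanges the two sides of \eqref{RTT}, and $\tau$ descends to $Y$. Finally $T=E^*D^*F^*$ is a Gauss factorization, and such a factorization is unique.
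\end{proof}

We call the image of an identity under $*$ or $\tau$ its \emph{mirror}. Note that $\tau[y,z]=[\tau z,\tau y]$.

\begin{lemma}\label{far}
Let $a\le c<b$ and $a<d\le b$. Each of $D_a$, $E_{a,c}$ supercommutes with each of $D_b$, $\tE_{d,b}$, $\tF_{b,d}$, except possibly for the pair $E_{a,c},\tE_{d,b}$ with $c=d$.
\end{lemma}

\begin{proof}
Replace $T$ by $T^{[a,b]}$. Then
\[
T_{a,a}=D_a,\quad T_{a,c}=D_aE_{a,c},\quad T'_{b,b}=D_b',\quad T'_{d,b}=\tE_{d,b}D_b',\quad T'_{b,d}=D_b'\tF_{b,d}.
\]
By \eqref{mixed}, the first two matrices supercommute with the last three, except for $T_{a,c},T'_{d,b}$ with $c=d$.
\end{proof}

\section{Special case: $n=2$}

Let $n=2$, and write $A=D_1$, $B=D_2$, $X=E_1$, $W=F_1$. Then
\[
T=\begin{pmatrix}A&AX\\ WA&B+WAX\end{pmatrix},\qquad
T'=\begin{pmatrix}A'+XB'W&-XB'\\ -B'W&B'\end{pmatrix},
\]
and $A$ supercommutes with $B$ by Lemma \ref{far}.

\begin{proposition}\label{two}
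The following identities hold.
\begin{align}
[A_1(u),X_2(v)]&=-A_1(u)\,\partial X_1P,&
[A_1(u),W_2(v)]&=\partial W_2\,A_2(u)P,\label{AX}\\
[B_1(u),X_2(v)]&=B_1(u)\,\partial X_2P,&
[B_1(u),W_2(v)]&=-\partial W_1\,B_2(u)P,\label{BX}\\
[X_1(u),X_2(v)]&=(u-v)\,\partial X_1\partial X_2P,&
[W_1(u),W_2(v)]&=(v-u)\,\partial W_1\partial W_2P,\label{XX}\\
[X_1(u),W_2(v)]&=\partial(A_1'B_2)\,P.\label{XW}
\end{align}
\end{proposition}

\begin{proof}
The right column is the mirror of the left column. In this proof, unless another argument is shown, $A_1$ and $X_1$ are taken at $u$, and $B_2'$, $X_2$, $W_2$ at $v$.

We have $Q_{1,2}=(u-v)A(u)\,\partial X\,B'(v)$. Apply \eqref{mixed} to the pairs $(T_{1,1},T'_{1,2})$ and $(T_{1,2},T'_{2,2})$. Cancelling $B_2'$ in the first result and $A_1$ in the second, we get
\begin{equation}\label{move}
X_2A_1=A_1(X_2+\partial X_1P),\qquad B_2'X_1=(X_1-\partial X_1P)B_2'.
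\end{equation}
The first equality is \eqref{AX}. To obtain \eqref{BX} from the second, multiply it on both sides by $B_2(v)$, conjugate by $P$, and exchange $u$ and $v$.

For the pair $(T_{1,2},T'_{1,2})$, equation \eqref{mixed} gives $A_1X_1X_2B_2'=(X_2A_1)(B_2'X_1)$. By \eqref{move}, this means $X_1X_2=(X_2+\partial X_1P)(X_1-\partial X_1P)$, that is,
\[
[X_1,X_2]=\partial X_1X_2(u)P-X_2\,\partial X_1P-\partial X_1\partial X_2.
\]
Put $\Omega(u,v)=[X_1,X_2]-(u-v)\partial X_1\partial X_2P$. Then $\Omega(u,v)=[\partial X_1,X_2]P-\partial X_1\partial X_2$, and therefore
\[
(u-v)\,\Omega(u,v)=\big(\Omega(u,v)-\Omega(v,v)\big)P.
\]
Suppose $\Omega\ne0$, and let $m$ be the least total degree in $u^{-1},v^{-1}$ of its terms. The left side has a term of degree $m-1$ and the right side has none. So $\Omega=0$, which is \eqref{XX}.

Finally, apply \eqref{mixed} to $(T_{1,2},T'_{2,1})$, using
\begin{align*}
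Q_{1,1}&=A(u)A'(v)-(u-v)A(u)\,\partial X\,B'(v)W(v),\\
\overline Q_{2,2}&=B'(v)B(u)+(u-v)B'(v)\,\partial W\,A(u)X(u).
\end{align*}
Collecting the multiples of $u-v$ gives
\begin{multline*}
(u-v)\Big\{B_2'\big(W_2A_1+\partial W_2PA_1\big)X_1-A_1\big(X_1B_2'-\partial X_1PB_2'\big)W_2\Big\}\\
=A_1A_1'(v)P-B_2'B_2(u)P.
\end{multline*}
The inner parentheses equal $A_1W_2$ and $B_2'X_1$, by \eqref{AX} and \eqref{move}. Hence the left side is $-(u-v)A_1B_2'[X_1,W_2]$. Cancelling $A_1B_2'$ gives \eqref{XW}.
\end{proof}

\section{Special cases: $n=3$ and the Serre relations}

Let $n=3$, and write $A=D_1$, $B=D_3$, $X=E_1$, $Z=E_2$. The series
\[
G(u,w)=\big(E(u)\tE(w)\big)_{1,3}=E_{1,3}(u)-X(u)Z(w)+\tE_{1,3}(w)
\]
vanishes at $u=w$. So $G(u,w)=(u-w)g(u)$ for a series $g(u)$, whose dependence on $w$ we suppress.

\begin{lemma}\label{adjacent}
We have
\begin{equation}\label{XZ}
[X_1(u),Z_2(w)]=-g_1(u)P,\qquad [X_1^*(u),Z_2^*(w)]=g_2^*(u)P.
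\end{equation}
\end{lemma}

\begin{proof}
Take $v=w$ in \eqref{mixed} and apply it to $T_{1,2}=AX$ and $T'_{2,3}=-ZB'$, with $Q_{1,3}=A(u)G(u,w)B'(w)$. By Lemma \ref{far}, $A$ supercommutes with $Z$ and $B$, and $X$ supercommutes with $B$. So $A_1(u)$ cancels on the left and $B_2'(w)$ on the right, leaving the first identity. The second is its mirror.
\end{proof}

\begin{lemma}\label{cubic}
If $\{a,b\}=\{1,2\}$, the series $\big[E_{a;i,j}(u),[E_{a;h,k}(v),E_{b;p,q}(w)]\big]$ is antisymmetric in $u$ and $v$. The same holds with $F$ in place of $E$.
\end{lemma}

\begin{proof}
Let $a=1$. By \eqref{XZ}, the inner bracket is $\pm\delta_{kp}\,g_{hq}(v)$. So it suffices to prove
\begin{equation}\label{closed}
[X_1(u),g_2(v)]=\partial X_2\,P\,\big(g_2(u)-g_2(v)\big),
\end{equation}
whose right side is antisymmetric. Put
\[
S=\begin{pmatrix}X&E_{1,3}\end{pmatrix},\qquad K=\begin{pmatrix}-Z(w)\\ 1\end{pmatrix},\qquad H(v)=S(v)K.
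\]
Then $H(v)-H(w)=G(v,w)=(v-w)g(v)$.

Since $S=T_{1,1}^{-1}\begin{pmatrix}T_{1,2}&T_{1,3}\end{pmatrix}$, the matrix $S$ is the block $E_1$ for the composition $(\mu_1,\mu_2+\mu_3)$, so it satisfies \eqref{XX}. Conjugating that identity by $P$ and exchanging $u$ and $v$ gives $[S_1(u),S_2(v)]=\partial S_2P\big(S_2(u)-S_2(v)\big)$. Keeping only the columns whose first index lies in $I_2$, we obtain
\[
[X_1(u),S_2(v)]=\partial X_2P\big(S_2(u)-S_2(v)\big).
\]
Also $S_2(v)[X_1(u),K_2]=X_2(v)Pg_2(u)$ by \eqref{XZ}. The Leibniz rule now gives
\begin{align*}
[X_1(u),H_2(v)]&=\partial X_2P\big(H_2(u)-H_2(v)\big)+X_2(v)Pg_2(u)\\
&=(v-w)\,\partial X_2P\big(g_2(u)-g_2(v)\big)+X_2(u)Pg_2(u).
\end{align*}
In the second line we used $H(u)-H(v)=(u-w)g(u)-(v-w)g(v)$ and $X(v)=X(u)-(u-v)\partial X$. Subtract the value at $v=w$ and divide by $v-w$. The result is \eqref{closed}.

Next list the three blocks in reverse order. Then $\tE(-u)D'(-u)\tF(-u)$ is the Gauss factorization of the RTT matrix $T'(-u)$, and its superdiagonal blocks are $-F_2(-u)$ and $-F_1(-u)$. The case just proved therefore gives the assertion for $F$ with $a=2$. The two remaining cases are the mirrors of these two.
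\end{proof}

\begin{lemma}\label{quartic}
For any $n$, any $a\le n-3$ and all admissible indices,
\[
\big[[E_{a;i,p}^{(r)},E_{a+1;p',j}^{(1)}],[E_{a+1;h,q}^{(1)},E_{a+2;q',k}^{(s)}]\big]=0.
\]
The same holds with $F$ in place of $E$.
\end{lemma}

\begin{proof}
Multiply \eqref{XZ} by $u-w$ and take the coefficients of $w^0$ and of $u^0$:
\[
[X_1(u),Z_2^{(1)}]=E_{1,3}(u)_1P,\qquad [X_1^{(1)},Z_2(w)]=-\tE_{1,3}(w)_1P.
\]
Hence the two inner brackets are scalar multiples of entries of $E_{a,a+2}^{(r)}$ and of $\tE_{a+1,a+3}^{(s)}$. These supercommute by Lemma \ref{far}. The assertion for $F$ is the mirror.
\end{proof}

\section{The general case}

\begin{proposition}\label{relations}
The following relations hold in $Y$ for all admissible indices. Here $m=r+s-1$, and a sum over $p$ is a matrix product.
\begin{gather}
D_{a;i,j}^{(0)}=\delta_{ij},\label{r1}\\
\sum_p\sum_{t=0}^rD_{a;i,p}^{(t)}D_{a;p,j}^{\prime(r-t)}=\delta_{r0}\delta_{ij},\label{r2}\\
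[D_{a;i,j}^{(r)},D_{b;h,k}^{(s)}]=\delta_{ab}\,\sigma_{ijh}\sum_{t=0}^{\min(r,s)-1}\big(D_{a;h,j}^{(t)}D_{a;i,k}^{(m-t)}-D_{a;h,j}^{(m-t)}D_{a;i,k}^{(t)}\big),\label{r3}\\
\begin{aligned}[]
[D_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]={}&\delta_{ab}\delta_{hj}(-1)^{|j|}\sum_p\sum_{t=0}^{r-1}D_{a;i,p}^{(t)}E_{b;p,k}^{(m-t)}\\
&-\delta_{a,b+1}\,\sigma_{jhk}\sum_{t=0}^{r-1}D_{a;i,k}^{(t)}E_{b;h,j}^{(m-t)},
\end{aligned}\label{r4}\\
\begin{aligned}[]
[D_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]={}&-\delta_{ab}\delta_{ik}\,\sigma_{ijh}\sum_p\sum_{t=0}^{r-1}F_{b;h,p}^{(m-t)}D_{a;p,j}^{(t)}\\
&+\delta_{a,b+1}\,\sigma_{jhk}\sum_{t=0}^{r-1}F_{b;i,k}^{(m-t)}D_{a;h,j}^{(t)},
\end{aligned}\label{r5}\\
[E_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=-\delta_{ab}\,\sigma_{jhk}\sum_{t=0}^{m}D_{a;i,k}^{\prime(m-t)}D_{a+1;h,j}^{(t)},\label{r6}\\
[E_{a;i,j}^{(r)},E_{a;h,k}^{(s)}]=\sigma_{jhk}\Big(\sum_{t=1}^{s-1}-\sum_{t=1}^{r-1}\Big)E_{a;i,k}^{(m-t)}E_{a;h,j}^{(t)},\label{r7}\\
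[F_{a;i,j}^{(r)},F_{a;h,k}^{(s)}]=\sigma_{jhk}\Big(\sum_{t=1}^{r-1}-\sum_{t=1}^{s-1}\Big)F_{a;i,k}^{(m-t)}F_{a;h,j}^{(t)},\label{r8}\\
[E_{a;i,j}^{(r+1)},E_{a+1;h,k}^{(s)}]-[E_{a;i,j}^{(r)},E_{a+1;h,k}^{(s+1)}]=\delta_{hj}(-1)^{|j|}\sum_pE_{a;i,p}^{(r)}E_{a+1;p,k}^{(s)},\label{r9}\\
[F_{a;i,j}^{(r+1)},F_{a+1;h,k}^{(s)}]-[F_{a;i,j}^{(r)},F_{a+1;h,k}^{(s+1)}]=-\delta_{ik}\,\sigma_{ijh}\sum_pF_{a+1;h,p}^{(s)}F_{a;p,j}^{(r)},\label{r10}\\
[E_{a;i,j}^{(r)},E_{b;h,k}^{(s)}]=0\quad\text{if $|a-b|>1$, or if $b=a+1$ and $h\ne j$},\label{r11}\\
[F_{a;i,j}^{(r)},F_{b;h,k}^{(s)}]=0\quad\text{if $|a-b|>1$, or if $b=a+1$ and $i\ne k$},\label{r12}\\
\big[E_{a;i,j}^{(r)},[E_{a;h,k}^{(s)},E_{b;p,q}^{(\ell)}]\big]+\big[E_{a;i,j}^{(s)},[E_{a;h,k}^{(r)},E_{b;p,q}^{(\ell)}]\big]=0\quad\text{if }a\ne b,\label{r13}\\
\big[F_{a;i,j}^{(r)},[F_{a;h,k}^{(s)},F_{b;p,q}^{(\ell)}]\big]+\big[F_{a;i,j}^{(s)},[F_{a;h,k}^{(r)},F_{b;p,q}^{(\ell)}]\big]=0\quad\text{if }a\ne b,\label{r14}\\
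\big[[E_{a;i,p}^{(r)},E_{a+1;p',j}^{(1)}],[E_{a+1;h,q}^{(1)},E_{a+2;q',k}^{(s)}]\big]=0\quad\text{if }|h|+|j|=1,\label{r15}\\
\big[[F_{a;i,p}^{(r)},F_{a+1;p',j}^{(1)}],[F_{a+1;h,q}^{(1)},F_{a+2;q',k}^{(s)}]\big]=0\quad\text{if }|h|+|j|=1.\label{r16}
\end{gather}
\end{proposition}

\begin{proof}
Relations \eqref{r1} and \eqref{r2} hold by definition. Relation \eqref{r3} with $a=b$ says that $D_a=T^{[a,a]}$ is an RTT matrix.

Lemma \ref{far} and its mirror give the cases that vanish because of the positions of the blocks. These are \eqref{r3} and \eqref{r6} for $a\ne b$, \eqref{r4} and \eqref{r5} for $a\notin\{b,b+1\}$, and \eqref{r11}--\eqref{r14} for $|a-b|>1$.

For the other cases we pass to consecutive blocks by Lemma \ref{window} and read off entries by Lemma \ref{entries}. In view of \eqref{dd}, the coefficients of $u^{-r}v^{-s}$ in \eqref{AX} and \eqref{BX} are \eqref{r4} and \eqref{r5}. Those in \eqref{XW} are \eqref{r6}, and those in \eqref{XX} are \eqref{r7} and \eqref{r8}. The entries of \eqref{XZ} give \eqref{r11} and \eqref{r12} for $b=a+1$. After multiplication by $u-w$, their coefficients of $u^{-r}w^{-s}$ are \eqref{r9} and \eqref{r10}. The remaining relations follow from Lemmas \ref{cubic} and \ref{quartic}.
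\end{proof}

These are the relations (7.1)--(7.16) of \cite{Pe2}, with one misprint corrected. In the arXiv version of January 2015, the first term on the right of \eqref{r5} lacks the factor $-\delta_{ik}$. That factor appears on expanding the series identity (5.4) of the same paper, and the case $r=s=1$ of \eqref{def} forces it.

\begin{theorem}[Peng]\label{main}
For every composition $\mu$ of $M+N$ and every $0^M1^N$-sequence $\so$, the parabolic generators and the relations \eqref{r1}--\eqref{r16} form a presentation of $Y_{M|N}(\so)$.
\end{theorem}

Let $\hY$ be the superalgebra defined by these generators and relations. Proposition \ref{relations} gives a homomorphism $\Gamma:\hY\to Y$, and we must show that it is bijective.

By \eqref{r1} and \eqref{r2}, $D_a^{\prime(0)}=1$, and for $r\ge1$ the matrix $D_a^{\prime(r)}+D_a^{(r)}$ is a linear combination of products of at least two coefficients of $D_a$ with positive superscripts adding up to $r$. So $\hY$ is generated by the entries of $D_a^{(r)},E_a^{(r)},F_a^{(r)}$ with $r\ge1$. Filter it by giving these entries degree $r-1$. Their symbols generate $\gr\hY$, and $\Gamma$ is filtered by Lemma \ref{symbol}.

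Let $\fd$, $\fe_a$, $\ff_a$ be the subspaces of $\gr\hY$ spanned by the symbols of the generators from all the $D$'s, from $E_a$, and from $F_a$, respectively. In \eqref{r3}--\eqref{r10}, a term on the right with two or more factors of positive superscript has smaller degree than the left side, so it disappears in $\gr\hY$. In particular,
\begin{equation}\label{triangular}
[\fd,\fd]\subseteq\fd,\qquad[\fd,\fe_a]\subseteq\fe_a,\qquad[\fd,\ff_a]\subseteq\ff_a,\qquad[\fe_a,\ff_b]\subseteq\fd.
\end{equation}
For $i\in I_a$, $j\in I_{a+1}$ and $r\ge0$, let $\xi_{ij}^r$ and $\eta_{ij}^r$ be the symbols of $E_{a;i,j}^{(r+1)}$ and $F_{a;j,i}^{(r+1)}$.

\begin{lemma}\label{vanish}
The following statements hold in $\gr\hY$, and remain true with $\ff,\eta$ in place of $\fe,\xi$.
\begin{enumerate}
\item[(a)] $[\fe_a,\fe_b]=0$ if $|a-b|\ne1$.
\item[(b)] Let $i\in I_a$, $j,h\in I_{a+1}$ and $k\in I_{a+2}$. Then $[\xi_{ij}^r,\xi_{hk}^s]=0$ if $j\ne h$, and up to sign $[\xi_{ij}^r,\xi_{jk}^s]$ depends only on $i$, $k$ and $r+s$.
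\item[(c)] $[\fe_a,[\fe_a,\fe_b]]=0$ if $|a-b|=1$.
\item[(d)] $[\fe_a,[\fe_{a-1},[\fe_a,\fe_{a+1}]]]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from \eqref{r7} and \eqref{r11}.

(b) The vanishing is \eqref{r11}, and the dependence on $r+s$ is \eqref{r9}. For $j\ne h$, bracket the equation $[\xi_{ij}^r,\xi_{hk}^s]=0$ with the symbol of $D_{a+1;j,h}^{(1)}$. By \eqref{r4}, the result is $[\xi_{ih}^r,\xi_{hk}^s]=\pm[\xi_{ij}^r,\xi_{jk}^s]$.

(c) Let $\fe_a^0$ be the span of the $\xi_{ij}^0$ in $\fe_a$. By (b), $[\fe_a,\fe_b]=[\fe_a^0,\fe_b]$. As $[\fe_a,\fe_a]=0$, we get
\[
[\fe_a,[\fe_a,\fe_b]]=[\fe_a,[\fe_a^0,\fe_b]]=[\fe_a^0,[\fe_a,\fe_b]]=[\fe_a^0,[\fe_a^0,\fe_b]].
\]
The last space is zero by \eqref{r13} with $r=s=1$.

(d) By the Jacobi identity and (c), it suffices to show that $[[\fe_{a-1},\fe_a],[\fe_a,\fe_{a+1}]]=0$. By (b), this space is spanned by the elements $[[\xi_{ip}^r,\xi_{pj}^0],[\xi_{hq}^0,\xi_{qk}^s]]$, and we are free to choose $p\in I_a$ and $q\in I_{a+1}$. Choose $p=h$ and $q=j$. The element becomes $[[\alpha,\beta],[\beta,\gamma]]$ with $\alpha\in\fe_{a-1}$, $\beta=\xi_{hj}^0$ and $\gamma\in\fe_{a+1}$. If $\beta$ is odd, it vanishes by \eqref{r15}. If $\beta$ is even, then (a) and (c) give
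\[
0=(\ad\beta)^2[\alpha,\gamma]=2[[\beta,\alpha],[\beta,\gamma]].
\]

For $\ff$ and $\eta$, use the corresponding relations for the $F$'s, and use $D_{a+1;h,j}^{(1)}$ in (b).
\end{proof}

Let $\fe$ and $\ff$ be the Lie subsuperalgebras of $\gr\hY$ generated by the $\fe_a$ and by the $\ff_a$. Fix an index $p_c$ in each $I_c$. For $i\in I_a$ and $j\in I_b$ with $b>a+1$, put
\[
\xi_{ij}^r=\big[\cdots[\xi_{ip_{a+1}}^r,\xi_{p_{a+1}p_{a+2}}^0],\dots,\xi_{p_{b-1}j}^0\big],
\]
and define $\eta_{ij}^r$ in the same way.

\begin{lemma}\label{span}
The elements $\xi_{ij}^r$ with $i\in I_a$, $j\in I_b$, $a<b$ and $r\ge0$ span $\fe$. The elements $\eta_{ij}^r$ span $\ff$.
\end{lemma}

\begin{proof}
We use only Lemma \ref{vanish}, so it is enough to treat $\fe$. The Jacobi identity gives $[\alpha,[\beta,\gamma]]=[[\alpha,\beta],\gamma]$ whenever $[\alpha,\gamma]=0$. Hence, by (a), an iterated bracket of elements of $\fe_a,\fe_{a+1},\dots,\fe_{b-1}$, taken in this order, does not depend on the placement of the parentheses. Let $\fe_{a,b}$ be the span of these brackets. Any two neighbouring factors may be bracketed first, so (b) shows that $\fe_{a,b}$ is spanned by the $\xi_{ij}^r$ with $i\in I_a$ and $j\in I_b$.

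It remains to show that $\sum_{a<b}\fe_{a,b}$ is stable under $\ad\fe_c$ for every $c$. The space $[\fe_c,\fe_{a,b}]$ is $\fe_{a-1,b}$ if $c=a-1$, is $\fe_{a,b+1}$ if $c=b$, and is zero if $c<a-1$ or $c>b$. If $a\le c<b$, bracket first those factors that lie in $\fe_{c-1},\fe_c,\fe_{c+1}$. The result supercommutes with $\fe_c$ by (a), (c) or (d). So do all the other factors, by (a). Hence $[\fe_c,\fe_{a,b}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mathfrak L=\ff+\fd+\fe$. By \eqref{triangular}, $\fd+\fe$ and $\fd+\ff$ are closed under the bracket. Induction on the length of brackets then gives $[\ff_a,\fe]\subseteq\fd+\fe$ and $[\fe_a,\ff]\subseteq\fd+\ff$. So $\mathfrak L$ is stable under the adjoint action of $\fd$, $\fe_a$ and $\ff_a$, and is therefore the Lie subsuperalgebra that they generate.

By Lemma \ref{span}, $\mathfrak L$ is spanned by the $\xi_{ij}^r$, the $\eta_{ij}^r$ and the symbols of the $D_{a;i,j}^{(r+1)}$. By Lemma \ref{symbol}, the map $\gr\Gamma:\gr\hY\to U(\gl_{M|N}[x])$ sends them to $\pm e_{ij}x^r$, $\pm e_{ji}x^r$ and $\pm e_{ij}x^r$, respectively. Every standard basis vector of $\gl_{M|N}[x]$ occurs exactly once in this list. Thus $\gr\Gamma$ restricts to an isomorphism of Lie superalgebras $\mathfrak L\to\gl_{M|N}[x]$.

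The inverse of this isomorphism extends to a homomorphism $\phi:U(\gl_{M|N}[x])\to\gr\hY$. It is surjective because $\mathfrak L$ generates $\gr\hY$, and $\gr\Gamma\circ\phi$ is the identity. Hence $\gr\Gamma$ is bijective. Both filtrations are exhaustive and start in degree $0$, so $\Gamma$ is bijective.
\end{proof}

\begin{remark}
The proof shows that fewer relations suffice. We used \eqref{r13} and \eqref{r14} only for $r=s=1$, and \eqref{r15} and \eqref{r16} only when the two middle factors are the same odd element.
\end{remark}

\end{document}
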